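\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\JD}{J\!D}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{DAHA-Jones polynomials via theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cherednik--Danilenko theorem on
DAHA-Jones polynomials of iterated torus knots, for all reduced root
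systems and dominant weights. It covers the polynomiality, the lowest
monomial, the symmetries, the color exchange and the factorization at
$q=1$. The main tool is one identity: under the evaluation pairing of
symmetric polynomials, $\tau_-$ is adjoint to multiplication by a
theta function. In type $A$, we also obtain the stabilization and
super-duality without the elliptic Hall algebra.
\end{abstract}

\maketitle
{\tiny\centerline{{\bf MSC} (2010): 17B22, 20C08, 33D52, 57M25}}
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}

The {\em DAHA-Jones polynomials\,} were defined in \cite{CJ} for torus
knots and in \cite{CD} for their iterations. The definition involves
division by the evaluation of a Macdonald polynomial, so it produces
only a rational function of $q,t$. The main result of \cite{CD},
Theorems 2.1 and 2.2 there, is that the denominators cancel, that for
algebraic knots there is a lowest monomial, with coefficient $1$, and
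that the outcome has the symmetries of the knot. We reprove both
theorems, under the same numbers. Two conventions in their statements
must be made explicit; see the Comments after
Theorem~\ref{SYM}.
\smallskip

The known proof is that of \cite[Theorem 1.2]{CJJ} for torus knots. It
is carried over to iterated knots and links in \cite{CD,CD2}, and the
recent paper \cite{CI} still refers to these sources. One passes to
nonsymmetric Macdonald polynomials, localizes at a binomial $\epsilon$
that might occur in the denominator, and studies the {\em radical\,}
of the evaluation pairing modulo a power of $\epsilon$. The essential
input is the $\tau_-$-invariance of this submodule when $q$ is not a
root of unity. This concerns the polynomial representation at special
parameters, where the $Y$-operators need not be semisimple.
\smallskip

The polynomiality is proved here using only symmetric polynomials with
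generic parameters. Let $\nabla$ be the action of $\tau_-$ on them. The
theory of the radical is replaced by the formula
$$
\theta(q^{-\rho_k})\,\lan g,\nabla f\ran=\lan \theta g,f\ran,
\qquad \theta=\sum_{d\in P}q^{(d,d)/2}X_d ,
$$
which is proved by completing the square. The Euclidean algorithm then
shows that a pole can occur only where all the theta constants vanish,
and a Gauss sum shows that this leaves no room for a pole. Since
$\theta$ has positive coefficients, the same formula gives the color
exchange and the lowest monomial, the latter explicitly.
\smallskip

Several ideas are borrowed. The use of the evaluation pairing, and the
principle that $\tau_-$ and the anti-involution $\varphi$ together
control the whole projective action, are due to Cherednik
\cite{CP,CJJ}. So is the use of theta series for the Gaussian in the
Macdonald theory \cite{CM}. The formal symmetries and the reduction to
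a commutative situation at $q=1$ (Section \ref{sec:sym}) follow the
ideas of \cite{CJJ,CD}. No result on DAHA-Jones polynomials is assumed.

The last section is a complement on {\em superpolynomials}. Their
existence and duality were obtained in \cite{GN,CD} using \cite{SV}.
We deduce them from a commutator formula for $\nabla$. Its simplest
case is in \cite{BGHT}; see \cite{GM} for related identities.

\section{\sc DAHA and Macdonald polynomials}

Sections \ref{sec:daha}--\ref{sec:mac} list the standard facts that we
use. See \cite[Sections 3.2, 3.3]{C101} and the summary in
\cite[Sections 1.1--1.4]{CJJ}.

\subsection{\bf Root systems and DAHA}\label{sec:daha}
Let $R\subset\R^n$ be a reduced irreducible root system with simple
roots $\alpha_i$, fundamental weights $\omega_i$, Weyl group $W$, and
root and weight lattices $Q\subset P$. We put
$\nu_\alpha=(\alpha,\alpha)/2$ and $\nu_i=\nu_{\alpha_i}$, with
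$\nu_\alpha=1$ for short roots. Then $Q$ is even, $(Q,P)\subset\Z$,
and $(P,P)=\Z/\mathsf m$ for an integer $\mathsf m$. The ground ring is
$$
K=\Z[q^{\pm1/(2\mathsf m)},t_\nu^{\pm1/2}],
$$
with field of fractions $F$. We write formally $t_\nu=q^{\nu k_\nu}$,
$\rho_k=\frac12\sum_{\alpha>0}k_{\nu_\alpha}\alpha$ and
$X_c(q^x)=q^{(c,x)}$. In particular $q^{(\alpha_i,\rho_k)}=t_{\nu_i}$.

The double affine Hecke algebra $\HH$ is generated over $K$ by $X_b$
$(b\in P)$, $T_0,\dots,T_n$ and the group $\Pi\simeq P/Q$ of elements
of length zero in $W\ltimes P$. It contains the commuting elements
$Y_b$ $(b\in P)$. In the {\em polynomial representation\,}
$\cV=K[X_b]$, a translation $d\in P$ acts by
$X_b\mapsto q^{-(b,d)}X_b$, and
\begin{equation}\label{DL}
T_i=t_{\nu_i}^{1/2}s_i+(t_{\nu_i}^{1/2}-t_{\nu_i}^{-1/2})
(X_{\alpha_i}-1)^{-1}(s_i-1)\qquad(0\le i\le n).
\end{equation}
The {\em coinvariant\,} is $\{H\}=H(1)(q^{-\rho_k})$.

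Let $\cA=\cV^W$ and $\cA_F=\cA\otimes_KF$. The orbit sums
$m_c=\sum_{d\in W(c)}X_d$ for $c\in P_+$ form a basis. Symmetric
polynomials commute with $T_1,\dots,T_n$, and $\cA$ is the joint
eigenspace $T_i=t_{\nu_i}^{1/2}$ $(i>0)$ in $\cV$. A polynomial is
{\em homogeneous of class\,} $b$ if it involves only $X_d$ with
$d\in b+Q$.

\subsection{\bf The automorphisms}
The $K$-linear automorphisms $\tau_\pm$ of $\HH$ fix $T_1,\dots,T_n$.
Moreover, $\tau_+$ fixes all $X_b$ and $\tau_-$ fixes all $Y_b$. For
$\sigma=\tau_+\tau_-^{-1}\tau_+=\tau_-^{-1}\tau_+\tau_-^{-1}$, one has
\begin{equation}\label{sigma}
\sigma(X_b)=Y_b^{-1},\qquad
\sigma^2(H)=T_{w_0}^{-1}\,\iota(H)\,T_{w_0}.
\end{equation}
Here $\iota$ is the automorphism of $\HH$ and $\cV$ induced by $-w_0$.
It commutes with all other maps in this subsection.

Let $\star$ be the involution of $\cV$ inverting $q,t_\nu,X_b$.
Conjugation by $\star$ is an antilinear involution $\eta$ of $\HH$,
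and $\eta\tau_\pm\eta=\tau_\pm^{-1}$. The group $GL_2^\wedge(\Z)$
generated by $\tau_\pm,\eta$ maps onto $GL_2(\Z)$ by
$$
\tau_+\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\tau_-\mapsto\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
\eta\mapsto\begin{pmatrix}-1&0\\0&1\end{pmatrix},
$$
with kernel generated by $\sigma^4$. The algebra $\HH$ is graded by
$(P/Q)^2$, the degrees in $X$ and $Y$, and these matrices give the
action on the degrees.

The anti-involution $\varphi$ interchanges $X_b$ and $Y_b^{-1}$. It
satisfies
\begin{equation}\label{phi}
\varphi\tau_\pm\varphi=\tau_\mp,\qquad
\{\varphi(H)\}=\{H\}=\{\iota(H)\}.
\end{equation}

Finally, $\nabla(H(1))=\tau_-(H)(1)$ is a well-defined invertible
operator in $\cV$. It preserves $\cA$, fixes $1$, and
$\tau_-(H)=\nabla H\nabla^{-1}$ in $\cV$.

\subsection{\bf Macdonald polynomials}\label{sec:mac}
The polynomial $P_b$ $(b\in P_+)$ equals $m_b$ plus a combination of
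$m_c$ with $c<b$, which means $0\ne b-c\in Q_+$. One has
$P_b^\star=\iota(P_b)$ and, for $g\in\cA_F$,
\begin{equation}\label{eigen}
g(Y)P_b=g(q^{-b-\rho_k})P_b,\qquad \nabla P_b=q^{-\kappa(b)}P_b,
\end{equation}
where $\kappa(b)=(b,b)/2+(b,\rho_k)$. See
\cite[Proposition 3.3.4]{C101} for the second formula. We set
$P_b^\circ=P_b/P_b(q^{-\rho_k})$.
\smallskip

{\sf The coefficients.}
By a {\em binomial\,} we mean $1-q^jt^h$, where
$t^h=\prod_\nu t_\nu^{h_\nu}$, the exponents are integers, and
$h\ne0$. We need two properties.

(M1) {\em A product of binomials clears the denominators of
$P_b^\circ$.} This holds for $P_b$ (\cite[Section 3.3]{C101}; see also
\cite{RY}), and by the evaluation formula $P_b(q^{-\rho_k})$ is a
monomial times a ratio of products of binomials.

(M2) {\em The coefficients of $P_b$ expand in $\Z[[q,t_\nu]]$.}
Indeed, $P_b$ is obtained by orthogonalizing the $m_c$ for the
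Macdonald measure. The Gram matrix of $\{m_c,\,c<b\}$ has entries in
$\Z[[q,t_\nu]]$. Its determinant is $1$ at $q=t_\nu=0$, where the
measure is $\prod_{\alpha>0}(1-X_\alpha)$ and the Weyl characters are
orthonormal.

\subsection{\bf The evaluation pairing}
For $g,h\in\cA_F$, let $\lan g,h\ran=\{g(Y)h\}$. Then
$\lan1,h\ran=\{h\}$, and (\ref{eigen}) gives
\begin{equation}\label{delta}
\lan g,P_b^\circ\ran=g(q^{-b-\rho_k}).
\end{equation}
The right-hand side has no denominators when $g\in\cA$. This is the
property of $P_b^\circ$ that will be propagated through the iterations.

Given coprime integers $r,s$, take any $\hat\gamma\in GL_2^\wedge(\Z)$
whose matrix has first column $(r,s)^{tr}$. For
$f=\sum f_cm_c\in\cA_F$, we set $f_{r,s}=\sum f_c\,\hat\gamma(m_c)$.
This is $\hat\gamma(f)$ when the determinant is $1$.

\begin{lemma}\label{RULES}
The operator $f_{r,s}$ does not depend on $\hat\gamma$. It preserves
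$\cA_F$, and it preserves $\cA$ if $f\in\cA$. If $f$ has class $b$,
then $f_{r,s}$ shifts classes by $rb$. One has $f_{1,0}=f$,
$f_{0,1}=f(Y)$ and $f_{-r,-s}=(\iota f)_{r,s}$. The pairing is
symmetric, and
\begin{equation}\label{rules}
f_{r,s+r}=\nabla f_{r,s}\nabla^{-1},\qquad
\lan g,f_{r,s}h\ran=\lan f_{s,r}g,h\ran .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{sigma}), $\sigma^2(m_c)=\iota(m_c)=m_c(X^{-1})$ and
$\sigma^{-1}(m_c)=m_c(Y)$. The stabilizer of $(1,0)^{tr}$ is generated
by $\tau_+,\sigma^4,\eta\sigma^2$, and these fix $m_c$. This proves
the independence and the three special formulas. Since $f_{r,s}$
commutes with $T_1,\dots,T_n$, it preserves symmetric polynomials. The
claim on classes comes from the grading.

The first relation in (\ref{rules}) says that
$f_{r,s+r}=\tau_-(f_{r,s})$. The anti-involution $\iota\varphi$ sends
$f$ to $f(Y)$ and interchanges $\tau_\pm$, so it sends $f_{r,s}$ to
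$f_{s,r}$. By (\ref{phi}),
$\{g_{0,1}f_{r,s}h_{1,0}\}=\{h_{0,1}f_{s,r}g_{1,0}\}$. Taking $f=1$
gives the symmetry, and the second relation follows.
\end{proof}

\section{\sc DAHA-Jones theory}

\subsection{\bf The main theorems}
Let $(r_1,s_1),\dots,(r_\ell,s_\ell)$ be coprime pairs of integers of
any signs. They are the {\em Newton pairs\,} of the knot obtained from
the unknot by successive cablings with parameters $(a_i,r_i)$, where
$a_1=s_1$ and $a_i=a_{i-1}r_{i-1}r_i+s_i$. Define the $F$-linear maps
$\Phi_{r,s}(f)=f_{r,s}(1)$ of $\cA_F$. The {\em DAHA-Jones
polynomial\,} of \cite{CD} is
\begin{equation}\label{JD}
\JD(b)=\JD_{\vec r,\vec s}\,(b;q,t)=
\bigl\{\Phi_{r_1,s_1}\cdots\Phi_{r_\ell,s_\ell}(P_b^\circ)\bigr\},
\qquad b\in P_+.
\end{equation}
We put $e_{r,s}(b)=rs\,(b,b)/2+(r+s-1)(b,\rho_k)$.

\begin{theorem}\label{POLY}
(i) {\sf Polynomiality.} $\JD(b)$ is independent of the lifts of the
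pairs to $GL_2^\wedge(\Z)$ and belongs to $K$.

(ii) {\sf The lowest monomial.} Let $r_i,s_i>0$ for all $i$, and let
$E=\sum_{i=1}^\ell e_{r_i,s_i}(r_{i+1}\cdots r_\ell\,b)$. Then
$\widetilde{\JD}(b)=q^E\JD(b)$ belongs to $\Z[q,t_\nu]$ and has
constant term $1$.
\end{theorem}

\begin{theorem}\label{SYM}
(i) {\sf Symmetries.} The following moves preserve $\JD(b)$:
\begin{itemize}
\item[(a)] deleting the first $i$ pairs when $r_i=0$;
\item[(b)] replacing $(r_i,s_i)$ by $(-r_i,-s_i)$;
\item[(c)] replacing $(r_1,s_1)$ by $(s_1,r_1)$;
\item[(d)] replacing consecutive pairs $(1,j),(r,s)$ by $(r,s+jr)$.
\end{itemize}
Deleting a last pair $(1,j)$ multiplies $\JD(b)$ by $q^{j\kappa(b)}$.
Also, $\JD_{\vec r,-\vec s}\,(b)=\JD_{\vec r,\vec s}\,(b)^\star$.

(ii) {\sf Color exchange.} Let $b,c\in P_+$, $w\in W$ and the numbers
$k_\nu\in\C$ satisfy $b+\rho_k=w(c+\rho_k)$. Then $\JD(b)=\JD(c)$ for
$t_\nu=q^{\nu k_\nu}$ and all $q$.

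(iii) {\sf Specialization.} At $q=1$, one has
$\JD(\sum_i b_i\omega_i)=\prod_i\JD(\omega_i)^{b_i}$.
\end{theorem}

{\sf Comments.}
The moves in (i) reduce any sequence to the empty one or to one with
all $r_i\ge2$ and $|s_1|\ge2$. By the uniqueness of cabling
\cite{Sch,EN}, the knot determines such a sequence up to (b) and (c).
So $\JD(b)$ is an isotopy invariant up to a monomial factor.

A lift of determinant $-1$ is applied in (\ref{JD}) to the monomials
$X_d$, and not to their coefficients. The independence of the lifts
has to be read in this way: otherwise the lift $\eta\sigma^2$ of
$(r_1,s_1)=(1,0)$ would invert $q,t$ in the answer.

The hypothesis of (ii) is written in \cite{CD} as
$q^{(b+\rho_k-w(c+\rho_k),\alpha)}=1$ for all roots $\alpha$. We read
it as an identity in $q$ for given $k$, which is how it is applied
there. For arbitrary numerical solutions $q,t$ the conclusion is
false. For example, take $A_1$, $b=2\omega_1$, $c=0$ and the single
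pair $(1,1)$. The condition is $q^2t^2=1$, while $\JD(b)=(qt)^{-1}$
and $\JD(c)=1$.

\subsection{\bf Theta functions}
Let $\TT$ be the complex torus with coordinates $q^{1/(2\mathsf m)}$,
$t_\nu^{1/2}$. For $|q|<1$ and $\omega\in P$, we set
$$
\theta_\omega=\sum_{d\in\omega+Q}q^{(d,d)/2}X_d,\qquad
\vartheta_\omega=\theta_\omega(q^{-\rho_k}).
$$
Their sums over $\omega\in P/Q$ are denoted by $\theta$ and
$\vartheta$. Every $f\in\cA_F$ is a finite combination of the
$P_b^\circ$, so (\ref{delta}) defines $\lan\theta_\omega g,f\ran$ for
$g\in\cA_F$.

\begin{lemma}\label{THETA}
If $f\in\cA_F$ has class $b$, then
\begin{equation}\label{key}
\vartheta_\omega\,\lan g,\nabla f\ran=\lan\theta_{\omega+b}\,g,f\ran .
\end{equation}
Hence $\vartheta\,\lan g,\nabla f\ran=\lan\theta g,f\ran$ for every
$f\in\cA_F$.
\end{lemma}

\begin{proof}
By linearity we may take $f=P_b^\circ$. The substitution $d\mapsto d+b$
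gives $\theta_{\omega+b}(q^{-b-\rho_k})=q^{-\kappa(b)}\vartheta_\omega$.
Now use (\ref{eigen}) and (\ref{delta}).
\end{proof}

\begin{lemma}\label{NONZERO}
Every irreducible component $D\subset\TT$ of the zero set of a binomial
contains a point where $|q|<1$ and some $\vartheta_\omega$ is nonzero.
\end{lemma}

\begin{proof}
Up to a monomial factor, $\vartheta_\omega$ equals
\begin{equation}\label{sum}
\sum_{d\in Q}q^{(d,d)/2+(d,\omega)}\,q^{-(d,\rho_k)},
\end{equation}
which contains only integral powers of $q,t_\nu$. In the coordinates
$q,t_\nu$, the image of $D$ is a hypersurface $q^jt^h=\zeta$, where
$h\neq0$ and $\zeta$ is a root of unity. If $j=0$, fix $t$ on it and
let $q\to0$. Then $\vartheta_0\to1$.

If $j\ne0$, choose $\xi$ with $\xi^j=\zeta$ and real $x_\nu$ with
$j+\sum h_\nu x_\nu=0$. The curve $q=\xi e^{-\varepsilon}$,
$t_\nu=e^{-\varepsilon x_\nu}$ lies on the hypersurface. Along it,
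(\ref{sum}) becomes
$$
\sum_{d\in Q}\xi^{(d,d)/2+(d,\omega)}\,
e^{-\varepsilon((d,d)/2+(d,v))}
$$
for a fixed real vector $v$. Multiply by $\varepsilon^{n/2}$ and let
$\varepsilon\to+0$. By Riemann sums, the limit is a positive multiple
of the mean value of the periodic function $\xi^{(d,d)/2+(d,\omega)}$
on $Q$. It remains to find $\omega$ with nonzero mean.

Let $Q'=\{e\in Q:\ \xi^{(e,\omega)}=1\text{ for all }\omega\in P\}$.
The functions $\xi^{(\,\cdot\,,\omega)}$ form a group separating the
points of the finite group $Q/Q'$, so they are all its characters. For
$e=\sum e_i\alpha_i$,
$$
(e,e)/2=\sum_i(e,\omega_i)
\Bigl(e_i+\sum_{l>i}e_l\,(\alpha_i^\vee,\alpha_l)\Bigr)\in(e,P).
$$
Hence $\xi^{(d,d)/2}$ is a function on $Q/Q'$. It is nonzero, so one of
its Fourier coefficients is nonzero.
\end{proof}

\subsection{\bf Polynomiality and color exchange}
Fix a point $p\in\TT$ with $|q|<1$ and an ideal $I$ in the ring $\cO_p$
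of germs of holomorphic functions. We use Cartan's closure theorem
\cite[Section 6.3]{Ho}: if holomorphic functions converge uniformly
near $p$ and their germs lie in a given ideal, then so does the germ
of the limit. Consider the $K$-module
$$
M=\{f\in\cA_F:\ \lan g,f\ran\in I\ \text{ for all }g\in\cA\}.
$$

\begin{proposition}\label{STABLE}
Let $f\in M$. Assume either that $\vartheta(p)\ne0$, or that $f$ is
homogeneous and $\vartheta_\omega(p)\ne0$ for some $\omega$. Then
$\Phi_{r,s}(f)\in M$ for all coprime $r,s$.
\end{proposition}

\begin{proof}
We first check that $\nabla^{\pm1}f\in M$ for every such $f$. Let
$g\in\cA$, and let $\Delta\in K$ be a common denominator of the
coordinates of $f$ in the basis $\{P_b^\circ\}$. If the theta series on
the right-hand side in Lemma \ref{THETA} is truncated to $(d,d)\le N$,
then that side lies in $I$. After multiplication by $\Delta$, these
truncations converge uniformly near $p$, so their limit lies in
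$\Delta I$. The theta constant is a unit of $\cO_p$, and therefore
$\nabla f\in M$. Next, $f$ is killed by a product of operators
$\nabla-q^{-\kappa(b)}$. Thus $\nabla^{-1}f\in K[\nabla]f\subset M$.

Call $(r,s)$ {\em good\,} if $\lan g,f_{r,s}h\ran\in I$ for all
$g,h\in\cA$, that is, if $f_{r,s}\,\cA\subset M$. The pair $(1,0)$ is
good, since $\lan g,hf\ran=\lan h(Y)g,f\ran$. If $(r,s)$ is good, then
so is $(s,r)$, by (\ref{rules}). So is $(r,s\pm r)$: for homogeneous
$h\in\cA$, the first paragraph applies to $f_{r,s}\nabla^{\mp1}h\in M$
and gives $f_{r,s\pm r}h\in M$. These moves generate $GL_2(\Z)$, so all
coprime pairs are good. Now take $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{POLY}\,(i)]
The independence of the lifts is in Lemma \ref{RULES}. Take $I=\cO_p$.
Then $P_b^\circ\in M$ by (\ref{delta}), and the maps $\Phi_{r,s}$
preserve homogeneity. Applying Proposition \ref{STABLE} $\ell$ times
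and pairing with $1$, we see that $\JD(b)$ is regular at every $p$
where some $\vartheta_\omega$ is nonzero.

By (M1), a product of binomials times $\JD(b)$ lies in $K$. By Lemma
\ref{NONZERO}, no component of its zero set can be a pole. So $\JD(b)$
is a Laurent polynomial, and its coefficients are integers by Gauss's
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SYM}\,(ii)]
The equations for $k$ are linear with real coefficients. By analytic
continuation, we may therefore assume that $k$ is real, $0<q<1$, and
all fractional powers are positive. At this point $p$ we have
$\vartheta(p)>0$. Let $I$ be the maximal ideal of $\cO_p$. Then
$P_b^\circ-P_c^\circ\in M$ by (\ref{delta}), and Proposition
\ref{STABLE} gives $\JD(b)-\JD(c)\in I$.
\end{proof}

\subsection{\bf The lowest monomial}
We run the same induction, now following the leading terms. Choose
real $k_\nu>0$ that are linearly independent over $\Q$ together with
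$1$. The substitution $t_\nu=q^{\nu k_\nu}$ embeds $F$ in the field of
formal series $\sum c_iq^{x_i}$ with $c_i\in\Q$ and real
$x_i\to+\infty$. The values of the theta series converge in this
field, and (\ref{key}) holds there.

Let $\Gamma=\Z+\sum_\nu\Z\,\nu k_\nu$. We write $x\sim y$ if $x/y-1$ is
a series whose exponents are positive elements of $\Gamma$. This is an
equivalence relation on nonzero series, compatible with products. Note
that
\begin{equation}\label{pos}
0<(\beta,c+\rho_k)\in\Gamma\qquad
\text{for }\ 0\ne\beta\in Q_+,\ \ c\in P_+.
\end{equation}
Say that $f\in\cA_F$ has {\em type\,} $b\in P_+$ if it has class $b$
and
$$
\lan m_c,f\ran\sim q^{-(c,b+\rho_k)}\qquad\text{for all }c\in P_+.
$$
By (\ref{delta}) and (\ref{pos}), $P_b^\circ$ has type $b$.

\begin{proposition}\label{TYPE}
Let $f$ have type $b$. Then $q^{\kappa(b)}\nabla f$ has type $b$, and
$q^{e_{r,s}(b)}\Phi_{r,s}(f)$ has type $rb$ for coprime $r,s\ge0$.
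\end{proposition}

\begin{proof}
Write $\theta_0m_c=\sum_d n_dm_d$, where $d\in c+Q$ and
$n_d\in\Z_+[q]$. The series $\sum_dn_dq^{-(d,b+\rho_k)}$ has no
cancellation, and its exponents lie in one coset of $\Gamma$. Therefore
$$
\lan\theta_0m_c,f\ran\ \sim\ \sum_dn_dq^{-(d,b+\rho_k)}\ \sim\
\lan\theta_0m_c,P_b^\circ\ran .
$$
By (\ref{key}) with $\omega=-b$, this gives
$\lan m_c,\nabla f\ran\sim\lan m_c,\nabla P_b^\circ\ran$, which is the
first claim.

The second claim is the case $d=0$ of the following statement, which we
prove for all $c,d\in P_+$:
\begin{align}\label{lead}
&\lan m_c,f_{r,s}m_d\ran\sim q^{-E_{r,s}(c,d)},\qquad\text{where}\\
&E_{r,s}(c,d)=(c,d)+(c+d,\rho_k)+(b,rc+sd)+e_{r,s}(b).\notag
\end{align}
By (\ref{pos}), lowering $c$ or $d$ decreases $E_{r,s}$ by a positive
element of $\Gamma$. By (M2), the transition between $\{m_c\}$ and
$\{P_c\}$ is unitriangular over $\Z[[q,t_\nu]]$. So replacing $m_c$ by
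$P_c$, or $m_d$ by $P_d$, gives a statement equivalent to (\ref{lead}).
The same holds for the definition of type.

For $(r,s)=(1,0)$, the statement follows from
$$
\lan P_c,fm_d\ran=\lan m_d(Y)P_c,f\ran=
m_d(q^{-c-\rho_k})\,\lan P_c,f\ran .
$$
It passes from $(r,s)$ to $(s,r)$ by (\ref{rules}), because
$E_{s,r}(c,d)=E_{r,s}(d,c)$. Finally, (\ref{lead}) says that
$q^{E_{r,s}(0,d)}f_{r,s}P_d$ has type $d+rb$. We have
\begin{align*}
&f_{r,s+r}P_d=q^{\kappa(d)}\,\nabla f_{r,s}P_d,\\
&E_{r,s+r}(c,d)-E_{r,s}(c,d)=\kappa(d+rb)-\kappa(d).
\end{align*}
So the first claim gives (\ref{lead}) for $(r,s+r)$. These two moves
reach all coprime $r,s\ge0$ from $(1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{POLY}\,(ii)]
Apply Proposition \ref{TYPE} $\ell$ times and take $c=0$. We obtain
$q^E\JD(b)\sim1$. Thus every monomial $q^jt^h$ of the Laurent
polynomial $q^E\JD(b)-1$ satisfies $0<j+\sum h_\nu\nu k_\nu\in\Gamma$.
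By linear independence, $j$ and $h_\nu$ are integers. The admissible
$k$ are dense among all positive ones, so $j,h_\nu\ge0$, and they are
not all zero.
\end{proof}

\subsection{\bf The symmetries and specialization}\label{sec:sym}

\begin{proof}[Proof of Theorem \ref{SYM}\,(i)]
We have $\Phi_{r,s}(1)=1$ and $\{\iota f\}=\{f\}$. Lemma \ref{RULES}
gives
\begin{align*}
&\Phi_{0,\pm1}(f)=\{f\}, &&
\Phi_{-r,-s}=\Phi_{r,s}\,\iota=\iota\,\Phi_{r,s},\\
&\{\Phi_{r,s}(f)\}=\{\Phi_{s,r}(f)\}, &&
\Phi_{1,j}=\nabla^j,\quad\nabla^j\Phi_{r,s}=\Phi_{r,s+jr}.
\end{align*}
These prove (a)--(d) and the claim on the last pair. The first column
of $\eta\hat\gamma\eta$ is $(r,-s)^{tr}$, so
$\Phi_{r,s}(f)^\star=\Phi_{r,-s}(f^\star)$. Since
$(P_b^\circ)^\star=\iota P_b^\circ$ and $\{f^\star\}=\{f\}^\star$, the
last formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SYM}\,(iii)]
We set $q^{1/(2\mathsf m)}=1$ and keep $t_\nu$ generic, which (M1)
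allows. Translations now act trivially, so a symmetric $f$ commutes
with $T_0$ and $\Pi$ as well and is central in $\HH$. Then $f_{r,s}$ is
central too, and acts in $\cV$ as multiplication by $\Phi_{r,s}(f)$.
Hence $\Phi_{r,s}$ is a ring homomorphism. It remains to show that
$P_bP_c=P_{b+c}$ at $q=1$.

Let $x=q^{-\rho_k}$, a point depending only on $t$. By (\ref{DL}),
$m_d(Y)$ acts in $\cA$ as a $q$-difference operator with coefficients
regular at $q=1$. It sends $1$ to $m_d(x)$. Therefore
$(m_d(Y)-m_d(x))/\log q$ tends to a derivation as $q\to1$. By
(\ref{eigen}), its eigenvalue on $P_b$ is the derivative of $m_d$ at
$x$ in the direction $-b$. These eigenvalues are additive in $b$. They
determine $b$, because the stabilizer of $x$ in $W$ is trivial. So
$P_bP_c$ is proportional to $P_{b+c}$, and the leading coefficients
agree.
\end{proof}

\section{\sc Further aspects}

\subsection{\bf DAHA superpolynomials}
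We turn to $R=A_{N-1}$ and regard a Young diagram $\lambda$ with at
most $N$ rows as a dominant weight. By moves (a) and (b), we may assume
that all $r_i>0$. Let $d_i=r_{i+1}\cdots r_\ell\,|\lambda|$ for
$0\le i\le\ell$.

\begin{theorem}\label{SUPER}
There is a unique $H_\lambda\in\Z[q^{\pm1},t^{\pm1},a]$ such that, for
all such $N\ge2$,
\begin{equation}\label{stab}
\JD^{A_{N-1}}(\lambda)=H_\lambda(q,t,-t^N)\prod_{i=1}^\ell
q^{r_is_id_i^2/(2N)}\,(qt^{N-1})^{-(r_i+s_i-1)d_i/2}.
\end{equation}
It satisfies $H_\lambda(q,t,a)=H_{\lambda^{tr}}(t^{-1},q^{-1},a)$ and
$\deg_aH_\lambda\le d_0-|\lambda|$.
\end{theorem}

\begin{proof}
{\sf Passage to $GL_N$.}
Put $x_i=zX_{\epsilon_i}$, where $\epsilon_i$ are the weights of the
vector representation and $z$ is a new variable. We extend our
operations to symmetric Laurent polynomials in $x_1,\dots,x_N$ by
\begin{gather*}
(fz^e)_{r,s}(hz^d)=q^{-se(d+re/2)/N}(f_{r,s}h)\,z^{d+re},\\
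\nabla(hz^d)=q^{-d^2/(2N)}(\nabla h)\,z^d,\qquad
\lan gz^c,hz^d\ran=q^{-cd/N}\lan g,h\ran .
\end{gather*}
Comparing exponents, we see that $f\mapsto f_{r,s}$ remains
multiplicative and that (\ref{eigen}), (\ref{delta}), (\ref{rules})
hold for the lattice $\Z^N$ with its standard form. The pairing is
nondegenerate by (\ref{delta}). This extension multiplies $\JD$ by
$\prod_iq^{-r_is_id_i^2/(2N)}$.
\smallskip

{\sf The commutator formula.}
Let $p_d$ be the power sums, $u_d=p_d/(q^{-d}-1)$ and $v_d=u_d(Y)$.
By the Pieri rule \cite[VI, (6.24)]{Ma}, $u_dP_\mu$ involves only those
$P_{\mu'}$ where $\mu'$ is $\mu$ with $d$ boxes added. Give the box in
row $i$ and column $j$ the weight $q^{1-j}t^{i-(N+1)/2}$. By
(\ref{eigen}), $\ad v_e$ multiplies this matrix entry by the $e$-th
power sum of the $d$ weights. Conjugation by $\nabla$ multiplies it by
$q^{-d/2}$ times their product. Thus
\begin{equation}\label{comm}
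\nabla u_d\nabla^{-1}=q^{-d/2}\,
\mathsf e_d(\ad v_1,\dots,\ad v_d)\,u_d,
\end{equation}
where $\mathsf e_d$ expresses the $d$-th elementary symmetric function
in power sums.

Taking adjoints reverses products and interchanges $u_e$ with $v_e$,
while $\nabla$ commutes with $v_e$. So (\ref{rules}), (\ref{comm}) and
the Euclidean algorithm give
$$
(u_d)_{r,s}=q^{-(r+s-1)d/2}\,U_d^{r,s}(u,v)\qquad(r,s\ge0).
$$
Here $U_d^{r,s}$ is a Lie polynomial with rational coefficients,
{\em independent of $N,q,t$}. It has bidegree $(rd,sd)$ if $u_e$ and
$v_e$ are given bidegrees $(e,0)$ and $(0,e)$.
\smallskip

{\sf Stabilization.}
Let $\Lambda=\Q(q,t)[u_1,u_2,\dots]$ be the ring of symmetric
functions, and let $\chi_{ij}=q^{1-j}t^{i-1}$. Define operators in
$\Lambda$ by
$$
\bar v_eP_\mu=\sum_{(i,j)\in\mu}\chi_{ij}^e\,P_\mu,\qquad
\bar\nabla P_\mu=\prod_{(i,j)\in\mu}\chi_{ij}\,P_\mu .
$$
For $0\le s<r$, let $\bar\Phi_{r,s}$ be the linear map sending a
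monomial $u_{e_1}u_{e_2}\cdots$ with $e_1\ge e_2\ge\cdots$ to
$U^{r,s}_{e_1}(u,\bar v)\,U^{r,s}_{e_2}(u,\bar v)\cdots(1)$. Put
$\bar\Phi_{r,s+jr}=\bar\nabla^j\bar\Phi_{r,s}$ for $j\in\Z$.

Upon restriction to $N$ variables, $v_e$ is $t^{-e(N-1)/2}\bar v_e$
plus a constant, and the constant drops out of commutators. Also,
$\nabla=(qt^{N-1})^{-d/2}\bar\nabla$ in degree $d$. Hence
$\Phi_{r,s}=(q^{r+s-1}t^{s(N-1)})^{-d/2}\,\bar\Phi_{r,s}$ in degree
$d$.

Let $\mathrm{ev}$ be the homomorphism $p_e\mapsto(1-(-a)^e)/(1-t^e)$.
At $a=-t^N$ it equals $t^{d(N-1)/2}\{\,\cdot\,\}$ in degree $d$.
Collecting the factors, we obtain (\ref{stab}) for the rational
function
$$
H_\lambda=\mathrm{ev}\bigl(\bar\Phi_{r_1,s_1}\cdots
\bar\Phi_{r_\ell,s_\ell}P_\lambda\bigr)\big/\,\mathrm{ev}(P_\lambda).
$$

{\sf Duality.}
Consider the ring automorphism of $\Lambda[a]$ that interchanges $q$
with $t^{-1}$ and fixes $a$ and all $u_e$. It sends $p_e$ to
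$-q^e\frac{1-t^e}{1-q^e}\,p_e$. By Macdonald's duality
\cite[VI, (4.14), (5.1)]{Ma}, it sends $P_\mu$ to a multiple of
$P_{\mu^{tr}}$. It also sends $\chi_{ij}$ to $\chi_{ji}$ and fixes
$\mathrm{ev}(u_e)$. So it commutes with $\bar v_e$, $\bar\nabla$,
$\bar\Phi_{r,s}$ and $\mathrm{ev}$, and therefore takes $H_\lambda$ to
$H_{\lambda^{tr}}$.
\smallskip

{\sf Polynomiality.}
By \cite[VI, (6.17)]{Ma}, $\mathrm{ev}(P_\lambda)$ equals
$B=\prod_{(i,j)\in\lambda}(t^{i-1}+aq^{j-1})$ up to a factor from
$\Q(q,t)$. Division with remainder gives $\Delta H_\lambda=A+A'/B$,
where $0\ne\Delta\in\Z[q,t]$, $A,A'\in\Z[q^{\pm1},t^{\pm1},a]$ and
$\deg_aA'<|\lambda|$. At $a=-t^N$, $B$ divides $A'$ by Theorem
\ref{POLY}. The difference of the extreme $t$-degrees is then
$N|\lambda|+O(1)$ for $B$ and at most $N(|\lambda|-1)+O(1)$ for $A'$.
Hence $A'=0$, and $H_\lambda$ is a polynomial in $a$ of degree at most
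$d_0-|\lambda|$.

Interpolating at the points $a=-t^N$ shows that its coefficients lie in
$\Q(t)[q^{\pm1}]$. By duality they lie in $\Q(q)[t^{\pm1}]$ too, hence
in $\Q[q^{\pm1},t^{\pm1}]$. For large $N$, the substitution $a=-t^N$
keeps distinct monomials of a given Laurent polynomial distinct. This
gives the integrality and the uniqueness.
\end{proof}

{\sf Comments.}
The last argument also shows that two Laurent polynomials that agree up
to a monomial at $a=-t^N$ for all large $N$ agree up to a sign and a
monomial in $q,t,a$. So Theorem \ref{SYM}\,(i) holds for $H_\lambda$ up
to such factors. In particular, if $s_1\ne0$, then $r_1$ can be
replaced by $|s_1|$ in the degree bound after dividing by the lowest
power of $a$. The product in (\ref{stab}) depends on $\lambda$ only
through $|\lambda|$, and exponentially so at $q=1$. Thus parts (ii) and
(iii) pass to $H_\lambda$ as well.

For $r_i,s_i>0$, Theorem \ref{POLY}\,(ii) and (\ref{stab}) show that
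the lowest monomial of $H_\lambda(q,t,-t^N)$ does not depend on $N$.
Dividing $H_\lambda$ by it gives the superpolynomial of
\cite[Theorem 2.3]{CD}, which specializes to $\widetilde{\JD}$ for
every $N$. For other signs we do not discuss the normalization at $a=0$
adopted there.

\subsection{\bf The trefoil}
Here is a check of the formulas. One has
$U_1^{2,1}=[[v_1,u_1],u_1]$ and
$p_1^2=P_{(2)}+\frac{(1-q)(1+t)}{1-qt}P_{(1,1)}$. Therefore
$$
\bar\Phi_{2,3}(p_1)=\bar\nabla\,\frac{(\bar v_1-2)\,p_1^2}{q^{-1}-1}
=q^{-1}P_{(2)}-\frac{qt(1-t^2)}{1-qt}\,P_{(1,1)},
$$
and $H_{(1)}=q^{-1}(1+qt+aq)$, the known superpolynomial of the
trefoil. For $N=2$, formula (\ref{stab}) gives
$\JD(\omega_1)=q^{-3/2}t^{-2}(1+qt-qt^2)$. This agrees with Theorem
\ref{POLY}\,(ii), since $e_{2,3}(\omega_1)=3/2+2k$.

\end{document}
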